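\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.2in]{geometry}
\usepackage{mathtools,amssymb,amsthm,mathrsfs,bm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Alt}{Alt}
\newcommand{\hyper}[2]{{}_{#1}F_{#2}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\ua}{\underline a}
\newcommand{\ub}{\underline b}
\newcommand{\uu}{\underline u}
\newcommand{\mydef}[1]{\textbf{#1}}

\title{Macdonald's Hypergeometric Equations from One Determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

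\begin{document}

\begin{abstract}
Chen and Sahi characterized Macdonald's hypergeometric series $\hyper pq(x,y)$ and $\hyper pq(x)$ by differential equations, for all $p$ and $q$. We give a short proof of their three theorems, with the same operators and the same hypotheses.

The main step is to apply the Debiard--Sekiguchi operator to $\exp(x_1+\dots+x_n)$. This produces a determinant whose column expansion has only $n+1$ terms, and both equations for $\hyper pq(x)$ can be read off from it. The proof needs no formula for Pieri or binomial coefficients, no hook lengths, and no Dunkl operators.
\end{abstract}
\maketitle

\section{Introduction}

We consider the hypergeometric series that Macdonald \cite{Mac-HG} attached to Jack polynomials. He asked for differential equations that determine them, and Chen and Sahi \cite{CS} answered the question with three theorems. The purpose of this paper is to prove those theorems by an argument that stays close to the one-variable case.

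\subsection{The rank-1 theory}
Let $T_{\ua}$ multiply $z^k$ by $(a_1)_k\cdots(a_p)_k$, and put $T=T_{\ua}T_{\ub}^{-1}$, so that $F=\hyper pq(\ua;\ub;z)$ equals $Te^z$. With $\partial=d/dz$ we have $T_{\ub}^{-1}\partial T_{\ub}=\prod_k(z\partial+b_k)\,\partial$. Hence
\[
\prod_k(z\partial+b_k)\,\partial F
=T_{\ub}^{-1}\partial T_{\ua}e^z
=T\prod_k(z\partial+a_k)\,\partial e^z
=\prod_k(z\partial+a_k)F .
\]
Thus the hypergeometric equation is a conjugate of $\partial e^z=e^z$. Our task is to find the right substitute for this identity in $n$ variables.

\subsection{The higher-rank theory}
Let $x=(x_1,\dots,x_n)$, $y=(y_1,\dots,y_n)$, $\ua=(a_1,\dots,a_p)$ and $\ub=(b_1,\dots,b_q)$. In the notation of Section~\ref{sec:pre}, the \mydef{Jack hypergeometric series} are the formal power series
\[
\hyper pq(x)=\sum_{\lambda}\frac{(\ua)_\lambda}{(\ub)_\lambda}\,\alpha^{|\lambda|}J^*_\lambda(x),
\qquad
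\hyper pq(x,y)=\sum_{\lambda}\frac{(\ua)_\lambda}{(\ub)_\lambda}\,\alpha^{|\lambda|}\frac{J_\lambda(x)J^*_\lambda(y)}{J_\lambda(\bm1_n)} .
\]

\subsection{Main results}
As in \cite{CS}, the parameters are indeterminates and the ground field is $\mathbb K=\mathbb Q(\alpha,\ua,\ub)$. Let $\mathscr F^{(x)}$ be the space of symmetric formal power series in $x$, and let $\mathscr F_D^{(x,y)}$ be the space of series $\sum_\lambda C_\lambda J_\lambda(x)J_\lambda(y)$ with $C_\lambda\in\mathbb K$. The differential operators $\cL,\cM,\cN,\cR$ of \cite{CS} are written out in Section~\ref{sec:ops}. They are homogeneous of degrees $-1,0,0,1$. The following are Theorems~A, B and~C of \cite{CS}.

\begin{maintheorem}\label{thm:A}
The equation $\bigl(\cL^{(x)}(\ub)-\cR^{(y)}(\ua)\bigr)F=0$ has exactly one solution in $\mathscr F_D^{(x,y)}$ with constant term $1$, namely $\hyper pq(x,y)$.
\end{maintheorem}

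For $F\in\mathscr F^{(x)}$, put $F_m=F(x_1,\dots,x_m,0,\dots,0)$. A superscript $(m)$ on an operator means that $n$ is replaced by $m$ in its definition.

\begin{maintheorem}\label{thm:B}
The equations $\bigl(\cL^{(m)}(\ub)-\cM^{(m)}(\ua)\bigr)F_m=0$, $1\le m\le n$, have exactly one common solution in $\mathscr F^{(x)}$ with constant term $1$, namely $\hyper pq(x)$.
\end{maintheorem}

The equations with $m<n$ form the \mydef{stability condition} of \cite{CS}.

\begin{maintheorem}\label{thm:C}
The equation $\bigl(\cN(\ub)-\cR(\ua)\bigr)F=0$ has exactly one solution in $\mathscr F^{(x)}$ with constant term $1$, namely $\hyper pq(x)$.
\end{maintheorem}

\subsection{Previous results}
For small $p$ and $q$, such equations go back to Muirhead \cite{M70}, Constantine--Muirhead \cite{CM72} and Fujikoshi \cite{Fuj} when $\alpha=2$, and to Macdonald \cite{Mac-HG}, Yan \cite{Yan92}, Kaneko \cite{Kan93} and Baker--Forrester \cite{BF97} for general $\alpha$.

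The proof in \cite{CS} starts from the binomial formula and the Pieri rule. It converts the hook-length expressions for the one-box coefficients into products over rows, and sums these by two partial fraction expansions in order to identify $\cM$ and $\cN$. Uniqueness in Theorem~\ref{thm:B} comes from a double induction, on degree and on lexicographic order, in which $2\times2$ linear systems are solved.

Liu \cite{Liu} has recently recovered the equations through Dunkl operators. His approach involves non-symmetric Jack polynomials, the spectrum of operators of Heckman--Polychronakos type, and a factorization theorem for non-symmetric $W$-operators. It also yields results on non-symmetric series, which we do not treat.

We borrow three ideas from earlier work.
\begin{itemize}
\item Liu, Wang, Yang and Zhao \cite[\S\S3--4]{LWYZ} express the raising and lowering operators as conjugates by a diagonal operator, and deduce the equation in Theorem~\ref{thm:A} from the Cauchy identity. The existence half of our proof of Theorem~\ref{thm:A} is theirs. For $p=q=0$ the equation is already in \cite[\S14]{Las98}.
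\item Macdonald \cite{Mac-HG} found $\cM$ for $p\le2$ by letting operators act on the exponential. Chen and Sahi report that they carried this method to $p=3$, and that it soon becomes intractable.
\item Commutators of the Debiard--Sekiguchi operator with operators of degree $\pm1$ were studied by Nazarov--Sklyanin \cite{NS13} and Shibukawa \cite{Sh1,Sh2}, who evaluate them using the Pieri coefficients.
\end{itemize}

\subsection{Techniques}
Our contribution is to show that Macdonald's method works for all orders at once, and for $\cN$ as well as $\cM$. A single commutator with the Debiard--Sekiguchi operator $D(t)$ generates all the iterated commutators occurring in $\cL$, and likewise for $\cR$ (Lemma~\ref{lem:box}). On the exponential, $D(t)$ can be computed directly from its definition (Lemma~\ref{lem:det}). So the one-box coefficients never have to be known, and there is nothing to sum.

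Uniqueness in Theorem~\ref{thm:B} also simplifies. After conjugation it reduces to the fact that a polynomial invariant under $x\mapsto x+z\bm1_n$ is determined by its restriction to $x_n=0$.

\subsection{Organization}
Section~\ref{sec:pre} lists the standard facts we use and defines the operators. Sections~\ref{sec:two} and~\ref{sec:one} treat two alphabets and one alphabet, each beginning with $\hyper00$. Appendix~\ref{app} gives a direct proof of the one standard fact that is usually obtained from the Pieri rule.

\section{Preliminaries}\label{sec:pre}

Put $\theta=1/\alpha$, $\partial_i=\partial/\partial x_i$ and $\bm1_n=(1,\dots,1)$. We write $e_k$ for the $k$-th elementary symmetric polynomial and $V=\prod_{i<j}(x_i-x_j)$.

\subsection{Partitions and Pochhammer symbols}
Sums over $\lambda$ range over partitions of length $\ell(\lambda)\le n$. The \mydef{content} of a box $(i,j)$ is $j-1-(i-1)\theta$. Let $\rho(\lambda)$ be the sum of the contents $c$ of the boxes of $\lambda$, and let $(u)_\lambda$ be the product of the corresponding factors $u+c$. For a tuple $\uu$, put $(\uu)_\lambda=\prod_k(u_k)_\lambda$. Finally, let
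\[
d_\lambda(t)=\prod_{i=1}^n\bigl(t+\lambda_i-(i-1)\theta\bigr).
\]
We say that $\lambda$ \mydef{covers} $\mu$ if it is obtained from $\mu$ by adding one box. If this box is in row $i$, its content is $c=\mu_i-(i-1)\theta$, and
\begin{equation}\label{eqn:ratios}
\rho(\lambda)-\rho(\mu)=c,\qquad
\frac{(u)_\lambda}{(u)_\mu}=u+c,\qquad
\frac{d_\lambda(t)}{d_\mu(t)}=\frac{t+c+1}{t+c}.
\end{equation}

\subsection{Jack polynomials}
Let $J_\lambda$ be the integral form Jack polynomial, and let $J_\lambda^*=J_\lambda/j_\lambda$, where $j_\lambda=\langle J_\lambda,J_\lambda\rangle_\alpha$ is its squared norm for the $\alpha$-Hall inner product. The \mydef{Laplace--Beltrami} and \mydef{Debiard--Sekiguchi operators} are
\begin{align*}
\square&=\frac12\sum_i x_i^2\partial_i^2+\theta\sum_{i\ne j}\frac{x_ix_j}{x_i-x_j}\partial_i,\\
D(t)&=\frac1V\det\Bigl(x_i^{n-j}\bigl(x_i\partial_i+t-(j-1)\theta\bigr)\Bigr)_{1\le i,j\le n}.
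\end{align*}
We use only the following facts about Jack polynomials; see \cite{St89} and \cite[Chapter~VI]{Mac95}.
\begin{itemize}
\item[(J1)] The $J_\lambda$ with $\ell(\lambda)\le n$ form a basis of the symmetric polynomials, with $J_\lambda$ homogeneous of degree $|\lambda|$. Setting $x_{m+1}=\dots=x_n=0$ sends $J_\lambda$ to the $m$-variable $J_\lambda$ if $\ell(\lambda)\le m$, and to $0$ otherwise.
\item[(J2)] $\sum_\lambda J_\lambda(x)J^*_\lambda(y)=\prod_{i,j}(1-x_iy_j)^{-\theta}$ and $\sum_\lambda\alpha^{|\lambda|}J_\lambda^*=\exp(e_1)$.
\item[(J3)] $\square J_\lambda=\rho(\lambda)J_\lambda$ and $D(t)J_\lambda=d_\lambda(t)J_\lambda$.
\item[(J4)] $e_1J_\mu$ is a linear combination of the $J_\lambda$ with $\lambda$ covering $\mu$.
\end{itemize}
The two identities in (J2) restate the orthogonality and the normalization in the definition of $J_\lambda$. Appendix~\ref{app} deduces (J4) from (J3).

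\subsection{Differential operators}\label{sec:ops}
Operators act on symmetric power series degree by degree. We call an operator \mydef{diagonal} if it is diagonal in the Jack basis. Put $E_r=\sum_ix_i^{r-1}\partial_i$ and $\ad_\square X=[\square,X]$. Since $\square e_1=0$, the product rule gives $\ad_\square(e_1)=E_3$.

Following \cite{CS}, set $\cL_r=(-\ad_\square)^r(E_1)$ and $\cR_r=\ad_\square^r(e_1)$, and define $\cG_r$ and $\cH_r$ by
\begin{align}
\alpha+\sum_{r\ge0}\cG_rs^{r+1}&=\alpha\,\frac{D(-1/s-\theta)}{D(-1/s)},\label{eqn:G}\\
\sum_{r\ge0}\cH_rs^r&=\frac{\alpha+(\alpha-1)s}{s^2}-\frac{\alpha+(\alpha+n-1)s}{s^2}\cdot\frac{D(-1/s-1+\theta)}{D(-1/s-1)}.\label{eqn:H}
\end{align}
The quotients are expanded in $s$ after multiplying numerator and denominator by $(-s)^n$, which makes both constant terms equal to $1$. The second quotient is $1-n\theta s+O(s^2)$, so \eqref{eqn:H} has no pole. Each $\cG_r$ and $\cH_r$ is a polynomial over $\mathbb Q(\alpha)$ in the coefficients of $D(t)$, and is therefore a diagonal differential operator. For $\uu=(u_1,\dots,u_l)$, the four operators are
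\begin{align*}
\cL(\uu)&=\sum_{r=0}^le_{l-r}(\uu)\cL_r=\prod_{k}(u_k-\ad_\square)(E_1),&
\cM(\uu)&=\sum_{r=0}^le_{l-r}(\uu)\cG_r,\\
\cR(\uu)&=\sum_{r=0}^le_{l-r}(\uu)\cR_r=\prod_{k}(u_k+\ad_\square)(e_1),&
\cN(\uu)&=\sum_{r=0}^le_{l-r}(\uu)\cH_r.
\end{align*}

Define the diagonal operator $T_{\uu}$ by $T_{\uu}J_\lambda=(\uu)_\lambda J_\lambda$. From now on $\uu$ is $\ua$, $\ub$ or the single parameter $n\theta$. In each case $T_{\uu}$ is invertible.

We say that a linear operator $X$ \mydef{adds a box} if $J_\lambda$ occurs in $XJ_\mu$ only when $\lambda$ covers $\mu$. Likewise, $Y$ \mydef{removes a box} if $J_\mu$ occurs in $YJ_\lambda$ only when $\lambda$ covers $\mu$.

\begin{lemma}\label{lem:box}
If $X$ adds a box and $Y$ removes a box, then
\begin{equation}\label{eqn:conj}
\prod_k(u_k+\ad_\square)(X)=T_{\uu}XT_{\uu}^{-1},\qquad
\prod_k(u_k-\ad_\square)(Y)=T_{\uu}^{-1}YT_{\uu},
\end{equation}
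and, over $\mathbb K((s))$,
\begin{align}
D(t)^{-1}[Y,D(t)]&=-\sum_{r\ge0}s^{r+1}(-\ad_\square)^r(Y)&&\text{at } t=-1/s,\label{eqn:resY}\\
D(t)^{-1}[D(t),X]&=-\sum_{r\ge0}s^{r+1}\ad_\square^r(X)&&\text{at } t=-1/s-1.\label{eqn:resX}
\end{align}
\end{lemma}

\begin{proof}
Each side only rescales the matrix entries of $X$ or $Y$. Consider the entry belonging to a pair $\lambda,\mu$ that differ by a box of content $c$, and use \eqref{eqn:ratios}. Both $\ad_\square$ on $X$ and $-\ad_\square$ on $Y$ multiply this entry by $c$, and both conjugations multiply it by $\prod_k(u_k+c)$. This proves \eqref{eqn:conj}. The left sides of \eqref{eqn:resY} and \eqref{eqn:resX} multiply it by
\[
\frac{d_\lambda(t)}{d_\mu(t)}-1=\frac1{t+c}
\qquad\text{and}\qquad
1-\frac{d_\mu(t)}{d_\lambda(t)}=\frac1{t+c+1},
\]
respectively. At the stated values of $t$, each equals $-\sum_{r\ge0}s^{r+1}c^r$.
\end{proof}

\section{Two alphabets}\label{sec:two}

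\subsection{The series \texorpdfstring{$\hyper00$}{0F0}}

\begin{prop}\label{prop:00}
The equation
\begin{equation}\label{eqn:00}
E_1^{(x)}F=e_1(y)F
\end{equation}
has exactly one solution in $\mathscr F_D^{(x,y)}$ with constant term $1$, namely $\hyper00(x,y)$. Moreover, $E_1$ removes a box.
\end{prop}

\begin{proof}
Let $\Pi=\prod_{i,j}(1-x_iy_j)^{-\theta}$. Then
\[
E_1^{(x)}\Pi=\theta\sum_{i,j}\Bigl(y_j+\frac{x_iy_j^2}{1-x_iy_j}\Bigr)\Pi
=\bigl(n\theta e_1(y)+E_3^{(y)}\bigr)\Pi .
\]
By (J4) and \eqref{eqn:conj}, we have $n\theta e_1+E_3=T_{n\theta}\,e_1T_{n\theta}^{-1}$. So \eqref{eqn:00} is solved by
\[
\bigl(T_{n\theta}^{(y)}\bigr)^{-1}\Pi=\sum_\lambda\frac{J_\lambda(x)J_\lambda^*(y)}{(n\theta)_\lambda}.
\]
Insert this solution in \eqref{eqn:00} and take the coefficient of $J_\lambda^*(y)$. On the left we get $E_1J_\lambda(x)/(n\theta)_\lambda$. On the right, by (J4), we get a combination of the $J_\mu(x)$ with $\lambda$ covering $\mu$. Hence $E_1$ removes a box.

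Now let $F=\sum_\lambda C_\lambda J_\lambda(x)J^*_\lambda(y)$ be any solution with constant term $1$. Then $h(z)=F(z\bm1_n,y)$ satisfies $h'=e_1(y)h$ and $h(0)=1$, so $h(z)=\exp(ze_1(y))$. By (J2) this says $C_\lambda J_\lambda(\bm1_n)=\alpha^{|\lambda|}$ for all $\lambda$, that is, $F=\hyper00(x,y)$.
\end{proof}

\subsection{The general case}
Lemma~\ref{lem:box} now applies to $X=e_1$ and $Y=E_1$. In particular,
\begin{equation}\label{eqn:LR}
\cL(\uu)=T_{\uu}^{-1}E_1T_{\uu},\qquad \cR(\uu)=T_{\uu}\,e_1T_{\uu}^{-1}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The operator $S=\bigl(T_{\ub}^{(x)}\bigr)^{-1}T_{\ua}^{(y)}$ is invertible. It maps $\mathscr F_D^{(x,y)}$ onto itself, preserves constant terms, and sends $\hyper00(x,y)$ to $\hyper pq(x,y)$. By \eqref{eqn:LR},
\[
\bigl(\cL^{(x)}(\ub)-\cR^{(y)}(\ua)\bigr)S=S\bigl(E_1^{(x)}-e_1(y)\bigr),
\]
so the theorem follows from Proposition~\ref{prop:00}.
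\end{proof}

\section{One alphabet}\label{sec:one}

Put $\phi=\exp(e_1)$ and $T=T_{\ua}T_{\ub}^{-1}$. By (J2), $\hyper00(x)=\phi$ and $\hyper pq(x)=T\phi$.

\subsection{The series \texorpdfstring{$\hyper00$}{0F0}}

\begin{lemma}\label{lem:det}
We have $D(t)\phi=P(t)\phi$, where
\[
P(t)=\sum_{k=0}^n\gamma_k(t)\,e_k(x),\qquad \gamma_k(t)=\prod_{j=k}^{n-1}(t-j\theta).
\]
This polynomial satisfies
\begin{equation}\label{eqn:P}
\begin{aligned}
E_1P(t)&=\alpha P(t)-\alpha P(t-\theta),\\
E_2P(t)&=(\alpha t+1)P(t)-(\alpha t+1-n)P(t+\theta).
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Row $i$ of the determinant defining $D(t)$ acts only on the factor $e^{x_i}$ of $\phi$. Therefore
\[
\frac{D(t)\phi}{\phi}=\frac1V\det\Bigl(x_i^{n-j+1}+\bigl(t-(j-1)\theta\bigr)x_i^{n-j}\Bigr).
\]
Expand by linearity in the columns. The second summand of column $j$ is proportional to the first summand of column $j+1$. So a nonzero term takes the first summand in columns $1,\dots,k$, for some $k$, and the second summand in all later columns. After division by $V$, this term is $\gamma_k(t)$ times the Schur polynomial $s_{(1^k)}=e_k$.

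For \eqref{eqn:P}, compare coefficients of $e_k$. The first identity follows from $\gamma_n=1$ and
\[
E_1e_{k+1}=(n-k)e_k,\qquad \gamma_k(t)-\gamma_k(t-\theta)=(n-k)\theta\,\gamma_{k+1}(t)\qquad(k<n).
\]
The second follows from
\[
E_2e_k=ke_k,\qquad(\alpha t+1-n)\gamma_k(t+\theta)=(\alpha t+1-k)\gamma_k(t).\qedhere
\]
\end{proof}

The next proposition is the $n$-variable substitute for $\partial e^z=e^z$.

\begin{prop}\label{prop:key}
For all $r\ge0$ we have $\cL_r\phi=\cG_r\phi$ and $\cR_r\phi=\cH_r\phi$. Consequently,
\[
\cL(\ua)\phi=\cM(\ua)\phi,\qquad \cR(\ub)\phi=\cN(\ub)\phi .
\]
\end{prop}

\begin{proof}
Since $E_1\phi=n\phi$, we have
\[
[E_1,D(t)]\phi=E_1(P\phi)-P\,E_1\phi=(E_1P)\phi,
\]
where $P=P(t)$. Since $e_1\phi=E_2\phi$, and $D(t)$ commutes with the Euler operator $E_2$, we also have
\[
[D(t),e_1]\phi=E_2(P\phi)-P\,E_2\phi=(E_2P)\phi .
\]
Substitute \eqref{eqn:P}, replace each $P(\cdot)\phi$ by $D(\cdot)\phi$, and apply $D(t)^{-1}$. The result is
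\begin{align*}
D(t)^{-1}[E_1,D(t)]\phi&=\Bigl(\alpha-\alpha\frac{D(t-\theta)}{D(t)}\Bigr)\phi,\\
D(t)^{-1}[D(t),e_1]\phi&=\Bigl(\alpha t+1-(\alpha t+1-n)\frac{D(t+\theta)}{D(t)}\Bigr)\phi .
\end{align*}
Put $t=-1/s$ in the first line and $t=-1/s-1$ in the second. By Lemma~\ref{lem:box}, the left sides become $-\sum_rs^{r+1}\cL_r\phi$ and $-\sum_rs^{r+1}\cR_r\phi$. By the definitions \eqref{eqn:G} and \eqref{eqn:H}, the right sides become $-\sum_rs^{r+1}\cG_r\phi$ and $-\sum_rs^{r+1}\cH_r\phi$.
\end{proof}

\subsection{The general case: the lowering operator}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Diagonal operators commute, so \eqref{eqn:LR} and Proposition~\ref{prop:key} give
\[
\cL(\ub)\,T\phi=T_{\ub}^{-1}E_1T_{\ua}\phi=T\cL(\ua)\phi=T\cM(\ua)\phi=\cM(\ua)\,T\phi .
\]
This holds in any number of variables, and by (J1) the restriction of $\hyper pq(x)$ to $m$ variables is the $m$-variable series. Hence $\hyper pq(x)$ satisfies all $n$ equations.

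Suppose that two solutions with constant term $1$ differ. Let $f$ be the lowest nonzero homogeneous component of their difference, of degree $d\ge1$. The part of degree $d-1$ of the $m$-th equation is $\cL^{(m)}(\ub)f_m=0$. Put $g=T_{\ub}f$. By (J1), $T_{\ub}$ commutes with restriction to $m$ variables, so \eqref{eqn:LR} gives $(\partial_1+\dots+\partial_m)g_m=0$. Thus the polynomial $g_m$ is invariant under simultaneous translation of its variables, and
\[
g_m(x_1,\dots,x_m)=g_{m-1}(x_1-x_m,\dots,x_{m-1}-x_m),\qquad 1\le m\le n.
\]
Since $g_0=g(0,\dots,0)=0$, we get $g=g_n=0$. This contradicts $f\ne0$.
\end{proof}

\subsection{The general case: the raising operator}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
In the same way,
\[
\cR(\ua)\,T\phi=T_{\ua}\,e_1T_{\ub}^{-1}\phi=T\cR(\ub)\phi=T\cN(\ub)\phi=\cN(\ub)\,T\phi .
\]
If two solutions with constant term $1$ differ, then $\cN(\ub)$ kills the lowest nonzero homogeneous component of their difference. So it suffices to show that $\cN(\ub)$ has a nonzero eigenvalue on $J_\lambda$ whenever $|\lambda|\ge1$.

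By Proposition~\ref{prop:key}, $\cH_0\phi=e_1\phi=E_2\phi$. Both $\cH_0$ and $E_2$ are diagonal, and every $J_\lambda$ occurs in $\phi$, so $\cH_0=E_2$. The eigenvalue of $\cN(\ub)$ on $J_\lambda$ is therefore a polynomial in $\ub$ over $\mathbb Q(\alpha)$ in which $b_1\cdots b_q$ has coefficient $|\lambda|\ne0$.
\end{proof}

\section{Future directions}
Chen \cite{Chen} has proved $q$-difference analogs of the three theorems for series in Macdonald polynomials. The Macdonald operators are also generated by a determinant whose rows act on separate variables, and the $q$-exponential in several variables is again a product. It would be interesting to know whether the argument above shortens those proofs too. We have not pursued this.

\appendix
\section{Multiplication by \texorpdfstring{$e_1$}{e1} adds a box}\label{app}

Fact (J4) is the qualitative part of the simplest case of the Pieri rule \cite[Theorem~6.1]{St89}. We derive it here from (J3), so that the Pieri coefficients are not used even indirectly. We claim that, on symmetric polynomials,
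\begin{equation}\label{eqn:inter}
D(t)\,(E_3+te_1)=\bigl(E_3+(t+1)e_1\bigr)D(t).
\end{equation}

Put $U_i=x_i\partial_i+t$, $A_i=U_i-(i-1)\theta$ and $x^\delta=\prod_ix_i^{n-i}$, and let $\Alt$ be the signed sum over permutations of the variables. For symmetric $f$ we have
\[
VD(t)f=\Alt(x^\delta A_1\cdots A_nf).
\]
Also $E_3+te_1=\sum_ix_iU_i$ and $E_3V=(n-1)e_1V$. Apply the two sides of \eqref{eqn:inter} to $f$ and multiply by $V$. This gives, respectively,
\[
\sum_i\Alt\Bigl(x^\delta x_i\,(A_i+1)U_i\prod_{j\ne i}A_j\,f\Bigr)
\quad\text{and}\quad
\sum_i\Alt\Bigl(x^\delta x_i\,(U_i+2-i)A_i\prod_{j\ne i}A_j\,f\Bigr).
\]
The difference is
\[
\sum_{i=2}^n(i-1)\Alt\Bigl(x^\delta x_i\,\bigl(U_i-(i-2)\theta\bigr)\prod_{j\ne i}A_j\,f\Bigr).
\]
Exchanging $x_{i-1}$ and $x_i$ fixes $x^\delta x_i$ and $f$, and exchanges the commuting factors $U_i-(i-2)\theta$ and $A_{i-1}$. So $\Alt$ kills every term, which proves \eqref{eqn:inter}.

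Now suppose that $J_\lambda$ occurs in $e_1J_\mu$, and put $c=\rho(\lambda)-\rho(\mu)$. Since $E_3=[\square,e_1]$, the corresponding matrix entry of \eqref{eqn:inter} gives
\[
(t+c)\,d_\lambda(t)=(t+c+1)\,d_\mu(t).
\]
Hence $t+c$ is one of the linear factors of $d_\mu(t)$, say the $i$-th, and $d_\lambda(t)$ is obtained by adding $1$ to that factor. As $\theta$ is an indeterminate, the factors belonging to different rows are distinguished by their coefficients of $\theta$. Therefore $\lambda_i=\mu_i+1$ and $\lambda_j=\mu_j$ for $j\ne i$. \qed

\end{document}
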